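# Classification of holomorphic vector bundles on noncommutative Riemann surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the notion of a holomorphic vector bundle from noncommutative two-tori to the twisted group algebras of closed surfaces of genus $g\ge 2$, and we classify all such bundles. A non-abelian Fourier–Mukai transform identifies their category with a tilt of the category of coherent sheaves on the underlying curve. For irrational twist this category is abelian and determines the curve. We also prove that the bundles admitting a metric of constant curvature are exactly the polystable ones.

## 1. Introduction

Polishchuk [P1], completing his work with Schwarz [PS], classified the holomorphic bundles on a noncommutative two-torus with irrational parameter $\theta$. They form the heart of the $t$-structure of slope $\theta$ on the derived category of an elliptic curve. This $t$-structure exists on every curve, and the algebra has an analogue in every genus. We prove that the classification also holds in every genus $g\ge2$.

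Let $C=\widetilde C/\Gamma$ be a compact Riemann surface of genus $g\ge1$, where $\widetilde C$ is the flat plane or the hyperbolic unit disc $\mathbb D$. Put $\langle w\rangle=1+\operatorname{dist}(0,w)$ and $\langle\gamma\rangle=\langle\gamma 0\rangle$. Fix $\theta\in\mathbb R$. Let $L$ be the Hermitian holomorphic line bundle on $\widetilde C$ of constant curvature whose Chern form has integral $g-1-\theta$ over a fundamental domain. Lift each $\gamma\in\Gamma$ to a holomorphic isometry $U_\gamma$ of $L$, with $U_1=1$. Then
$$U_\gamma U_\delta=\sigma(\gamma,\delta)U_{\gamma\delta}$$
for a $U(1)$-valued cocycle $\sigma$. Let $A$ be the algebra of series $a=\sum a_\gamma U_\gamma$ such that
$$\|a\|_k^2=\sum|a_\gamma|^2\langle\gamma\rangle^{2k}<\infty\quad\text{for all }k .$$
For $g=1$ this is the smooth noncommutative torus. In general it is a dense subalgebra of the twisted group $C^*$-algebra $C^*_r(\Gamma,\sigma)$.

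Let $B_l$ be the Banach space of holomorphic functions on $\widetilde C$ with $|f|_l=\sup|f(w)|\langle w\rangle^{-l}<\infty$, and let $B=\bigcup_{l\geq 0} B_l$. We regard the pair $(A,B)$ as a noncommutative Riemann surface $C_\theta$.

**Definition.** A *holomorphic bundle* on $C_\theta$ is a finitely generated projective left $A$-module $E$ with a unital action of $B$ such that

(i) the maps $B_l\times E\to E$ are continuous;

(ii) $U_\gamma^{-1}fU_\gamma=f\circ\gamma$ as operators on $E$, for all $f\in B$ and $\gamma\in\Gamma$.

Morphisms are the maps commuting with $A$ and $B$. We denote the resulting exact category by $\operatorname{Hol}(C_\theta)$.

The action of $B$ is determined by the operator $Z$ by which the coordinate function acts. For $g=1$ one has $B=\mathbb C[z]$, and (ii) reads $ZU_\gamma=U_\gamma Z+\gamma U_\gamma$. This is the Leibniz rule, so we recover the definition of [PS], with $\overline\nabla=2\pi iZ$ and left modules in place of right ones. For $g\ge2$ condition (ii) is the nonlinear equation
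$$U_\gamma^{-1}ZU_\gamma=(aZ+b)(cZ+d)^{-1},\qquad \gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma. \tag{1.1}$$
The rank of $E$ is the trace of a projection defining it. We will see that $Z$ has finite-dimensional kernel and cokernel, and we put $\deg E=\dim\ker Z-\dim\operatorname{coker}Z$.

Let $\operatorname{Coh}_{>\theta}$ be the category of coherent sheaves on $C$ all of whose Harder–Narasimhan slopes exceed $\theta$, torsion sheaves having slope $+\infty$. Define $\operatorname{Coh}_{<\theta}$ similarly, and set
$$\mathcal C^\theta=\{F\in D^b(C):\ H^0(F)\in\operatorname{Coh}_{>\theta},\ H^{-1}(F)\in \operatorname{Coh}_{<\theta},\ H^i(F)=0\text{ for }i\ne0,-1\}.$$
This subcategory is closed under extensions. For irrational $\theta$ it is the heart of a bounded $t$-structure [HRS]. Its *stable objects* are the skyscrapers $\mathcal O_x$, the stable bundles of slope $>\theta$, and the shifts $V[1]$ of stable bundles of slope $<\theta$.

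For a vector bundle $V\in\mathcal C^\theta$, let $\Phi(V)$ be the space of holomorphic sections of $V\otimes L$ over $\widetilde C$ that are square-integrable against every power of $\langle w\rangle$. The algebra $A$ acts on it through the $U_\gamma$, and $B$ acts by multiplication. For general $F$ we define $\Phi(F)$ as Dolbeault cohomology with the same decay condition. The images of stable objects will be called *standard* bundles.

**Theorem 1.1.** *Let $g\ge2$ and $\theta\in\mathbb R$. Then $\Phi:\mathcal C^\theta\to\operatorname{Hol}(C_\theta)$ is an exact functor and an equivalence of categories. One has*
$$\operatorname{rk}\Phi(F)=\deg F-\theta\operatorname{rk}F,\qquad \deg\Phi(F)=-\operatorname{rk}F .$$

In the statements below all genera are at least two.

**Corollary 1.2.** *Every holomorphic bundle on $C_\theta$ is an iterated extension of standard bundles. If $\theta$ is irrational, then the kernel and cokernel of every holomorphic map are again holomorphic bundles. In this case $\operatorname{Hol}(C_\theta)$ is abelian, and $D^b(\operatorname{Hol}(C_\theta))\simeq D^b(C)$.*

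Thus a curve of genus $g\ge2$, which has no commutative Fourier–Mukai partner other than itself, has a one-parameter family of noncommutative ones. The action of $\mathrm{SL}_2(\mathbb Z)$ on $\theta$, and with it real multiplication, is special to genus one:

**Corollary 1.3.** *For irrational $\theta$ and $\theta'$, the $\mathbb C$-linear categories $\operatorname{Hol}(C_\theta)$ and $\operatorname{Hol}(C'_{\theta'})$ are equivalent if and only if $C\simeq C'$ and $\theta-\theta'\in\mathbb Z$.*

A *metric* on $E$ is a scalar product induced from $\ell^2(\Gamma)^N$ by an isomorphism $E\simeq A^Np$, where $p\in M_N(A)$ is a self-adjoint projection. We say that it has *constant curvature* $\kappa\in\mathbb R$ if $\|Z\|\le1$ and
$$Z^*Z-ZZ^*=\kappa\,(1-Z^*Z)(1-ZZ^*). \tag{1.2}$$
This is the quantum disc relation of Klimek and Lesniewski [KL]. It replaces the equation $[Z^*,Z]=\mathrm{const}$ of genus one.

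**Theorem 1.4.** *A nonzero holomorphic bundle $E=\Phi(F)$ has a metric of constant curvature if and only if $F$ is a direct sum of stable objects of the same slope. The metric is unique up to automorphisms of $E$, and $\kappa=-(g-1)\deg E/\operatorname{rk}E$.*

This gives the higher genus form of the theorem of Connes and Rieffel [CR].

**Corollary 1.5.** *Let $\theta$ be irrational, and let $E\neq0$ be a finitely generated projective $A$-module with a metric. Write $\operatorname{rk}E=d-\theta r$ with $r,d\in\mathbb Z$. Consider the holomorphic structures of constant curvature on $E$, modulo unitary automorphisms. For $r\neq0$ they correspond bijectively to the polystable bundles on $C$ of rank $|r|$ and slope $d/r$. For $r=0$ they correspond bijectively to the points of $\operatorname{Sym}^dC$.*

**Remark.** The proofs use the action of $B$ only through the fact that $(\log n)^lZ^ne\to0$ for all $l$ and all $e\in E$. Hence a holomorphic structure is the same as a continuous solution of (1.1) with this decay. Some such condition is needed to exclude solutions supported at infinity, such as $E=A$, $ZU_\gamma=\gamma(\zeta)U_\gamma$ with $|\zeta|=1$.

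The algebras $C_r^*(\Gamma,\sigma)$ occur in the hyperbolic quantum Hall effect [CHMM] and in the quantization of Riemann surfaces [NN]. Bertoldi, Isidro, Matone and Pasti [BIMP] considered (1.1) as the higher genus analogue of the quotient conditions of [CDS]. As far as we know, the definition above is new for $g\ge 2$, and the solutions of (1.1) had not been classified. Earlier extensions of [P1] concern flat geometries: toric orbifolds [P2], tori of higher dimension [Bl], [AB], and $t$-structures on abelian surfaces [P3]. For genus zero see [AKL]. On $K$-groups $\Phi$ is the index map of the twisted Baum–Connes isomorphism, so Theorem 1.1 lifts that map to categories, as Block [Bl] did for tori.

The proof in [P1] uses Morita equivalences between tori, and writes an arbitrary holomorphic structure as a bounded perturbation of a standard one. We use neither tool. In Section 2 we construct $\Phi$ from Bergman spaces, whose role as $\Gamma$-modules is well known (see [J]). In Section 3 we show that $Z-w$ is Fredholm for all $w\in\mathbb D$. Following the idea of Cowen and Douglas [CD], we then use this family to attach an object of $\mathcal C^\theta$ to $E$. In Section 4 we recover $E$ from this object by an operator-valued Cauchy formula, with a weight of the kind introduced in [BA].

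## 2. Cohomology with rapid decay

### 2.1. Conventions

From now on $g\ge2$. We write $d^2w$ for Lebesgue measure divided by $\pi$, and $d\nu=(1-|w|^2)^{-2}d^2w$. A fundamental domain has $\nu$-measure $g-1$. We have $1-|w|\asymp e^{-\operatorname{dist}(0,w)}$, and a ball of radius $R$ contains $O(e^R)$ points of a $\Gamma$-orbit. Let $j_\gamma$ be the denominator of $\gamma$, written as a matrix in $\mathrm{SU}(1,1)$. Then
$$\gamma z-\gamma w=\frac{z-w}{j_\gamma(z)j_\gamma(w)},\qquad 1-\overline{\gamma w}\,\gamma z=\frac{1-\bar wz}{j_\gamma(z)\overline{j_\gamma(w)}}. \tag{2.1}$$

The group $\Gamma$ has the rapid decay property [Jo]: there is $k_0$ such that
$$\big\||a|*|b|\big\|_0+\big\||b|*|a|\big\|_0\lesssim\|a\|_{k_0}\|b\|_0. \tag{2.2}$$
Since $\langle\gamma\delta\rangle\le\langle\gamma\rangle\langle\delta\rangle$, it follows that $A$ is a Fréchet algebra. It also follows that left and right multiplication by an element of $A$ are bounded for every norm $\|\cdot\|_k$, $k\in\mathbb Z$.

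The algebra $M_N(A)$ is closed under holomorphic functional calculus in $M_N(C_r^*(\Gamma,\sigma))$; see Chatterji's appendix to [M]. Hence every finitely generated projective module is isomorphic to $A^Np$ with $p=p^*=p^2$. Any $A$-linear map from such a module to a Fréchet $A$-module is continuous.

For $f\in B_l$, the dilations $f(sz)$ tend to $f$ in $B_{l+1}$ as $s\uparrow1$. So $f$ is a limit of polynomials in $B_{l+1}$. Therefore an $A$-linear map between holomorphic bundles is a morphism as soon as it commutes with $Z$.

Pulling back to $\mathbb D$ and tensoring with $L$ identifies coherent sheaves on $C$ with *twisted sheaves*. These are coherent sheaves on $\mathbb D$ with lifts $U_\gamma$ of the deck transformations that multiply according to $\sigma$. We use this identification throughout. Degrees and slopes always refer to the sheaf on $C$. We equip twisted bundles with invariant Hermitian metrics; any two such metrics are equivalent.

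By the Narasimhan–Seshadri theorem [NS], a bundle $V$ of rank $r$ is polystable if and only if it has a holomorphic trivialization $\mathbb D\times\mathbb C^r$ in which the metric $(1-|w|^2)^t|v|^2$ is invariant for some $t$. The *weight* $t$ is given by
$$(t-1)(g-1)=\mu(V)-\theta .$$
In particular, $t>1$ if and only if $\mu(V)>\theta$.

### 2.2. The Dolbeault complex

For a twisted bundle $V$, let $\mathcal S(V)$ be the space of measurable sections with $\int|f|^2\langle w\rangle^{2k}d\nu<\infty$ for all $k$. Let $\mathcal S^1(V)$ be the analogous space of $(0,1)$-forms, where $|d\bar w|=1-|w|^2$. Put
$$\mathcal S^0(V)=\{f\in\mathcal S(V):\bar\partial f\in\mathcal S^1(V)\}.$$
Cutting $\mathbb D$ into translates of a fundamental domain and applying (2.2), we see that these spaces are Fréchet $A$-modules. We also see that for $f\in\mathcal S(V)$ the map $a\mapsto af$ is bounded from $\ell^2(\Gamma)$ to $L^2$. Multiplication by $B$ satisfies conditions (i) and (ii) of the definition. Compactly supported elements are dense in each space, as one sees by using cutoff functions with bounded hyperbolic gradient.

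Short exact sequences of bundles on $C$ split smoothly, so the functor
$$V\mapsto\mathcal S^\bullet(V)=[\mathcal S^0(V)\xrightarrow{\bar\partial}\mathcal S^1(V)]$$
is exact. We apply it to bounded complexes of bundles and take the cohomology of the total complex. This gives a cohomological functor $\mathbb H^*$ on $D^b(C)$, whose values carry compatible actions of $A$ and $B$.

**Lemma 2.1.** *Suppose that an integral operator has a kernel, with respect to $\nu$, of norm at most a constant times $\coth(R/2)\cosh(R/2)^{-s}$, where $R=\operatorname{dist}(z,w)$ and $s>1$. Then it is bounded on $L^2(\langle w\rangle^{2k}d\nu)$ for every $k\geq 0$.*

*Proof.* Since $\langle z\rangle\le(1+R)\langle w\rangle$, we can absorb the weight by decreasing $s$ slightly. So assume $k=0$, and apply Schur's test with the function $h(w)=(1-|w|^2)^{1/2}|1-w|^{-1}$. The mean of $h$ over the circle of radius $R$ about $z$ is $\Xi(R)h(z)$, where $\Xi(R)\lesssim(1+R)e^{-R/2}$ is the Harish-Chandra function. This circle has length $2\pi\sinh R$, and
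$$\int_0^\infty\coth(R/2)\cosh(R/2)^{-s}\,\Xi(R)\sinh R\,dR<\infty. \qquad\square$$

### 2.3. Standard holomorphic bundles

Let $\mathcal H_t$ be the Bergman space of holomorphic functions in $L^2((1-|w|^2)^td\nu)$. It is zero for $t\le1$. For $t>1$ its reproducing kernel is $(t-1)(1-z\bar w)^{-t}$. We write $M_z$ for multiplication by the coordinate on $\mathcal H_t\otimes \mathbb C^r$.

**Proposition 2.2.** *Let $V$ be a polystable bundle of rank $r$ and weight $t$.*

*(i) If $t\le 1$, then $\mathbb H^0(V)=0$.*

*(ii) If $t>1$, then $\mathbb H^1(V)=0$, and $\mathbb H^0(V)$ is finitely generated projective of rank $\deg V-\theta r$. It has a metric whose completion is $\mathcal H_t\otimes\mathbb C^r$, with $Z=M_z$.*

*(iii) If $t<1$, then $\mathbb H^1(V)$ is finitely generated projective of rank $\theta r-\deg V$. It has a metric for which $Z$ is antiunitarily equivalent to $M_z^*$ on $\mathcal H_{2-t}\otimes\mathbb C^r$.*

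*Proof.* Part (i) is clear. For $t>1$ put
$$(G\beta)(z)=\int\frac{\beta(w)}{z-w}\Big(\frac{1-|w|^2}{1-z\bar w}\Big)^{t-1}d^2w .$$
In the invariant metrics, the kernel of $G$ with respect to $\nu$ has norm $\coth(R/2)\cosh(R/2)^{-t}$. We have $\partial_{\bar z}G\beta=\beta$ for compactly supported $\beta$, and hence for all $\beta\,d\bar w\in\mathcal S^1(V)$ by Lemma 2.1. So $\mathbb H^1(V)=0$. The Bergman projection $\Pi$ also satisfies the hypothesis of Lemma 2.1, and $\mathbb H^0(V)=\Pi\,\mathcal S(V)$.

For $t<1$ put
$$(G\beta)(z)=\int\frac{\beta(w)}{z-w}\Big(\frac{1-|z|^2}{1-\bar zw}\Big)^{1-t}d^2w .$$
Now the kernel has norm $\coth(R/2)\cosh(R/2)^{t-2}$. The Cauchy–Pompeiu formula gives $G\bar\partial=1$. Differentiation gives $\bar\partial G=1-\Pi$, where
$$(\Pi\beta)(z)=(1-t)(1-|z|^2)^{-t}\int\beta(w)(1-\bar zw)^{t-2}d^2w .$$
The antiunitary map $\beta\mapsto(1-|w|^2)^t\bar\beta$ carries $\Pi$ to the Bergman projection of weight $2-t$. Thus $\Pi$ is the orthogonal projection onto $(\operatorname{im}\bar\partial)^\perp$, it commutes with the $U_\gamma$, and $\mathbb H^1(V)\simeq\Pi\,\mathcal S^1(V)$. The operator $Z$ is the compression of multiplication by $w$, so it corresponds to $M_z^*$.

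In both cases the cohomology module $M$ is the space of rapidly decreasing vectors in a Bergman space $\mathcal H$ or its conjugate. The normalized reproducing kernels at the points of a sufficiently dense separated set form a frame of $\mathcal H$ [CoR], and they belong to $M$. Take this set to be a finite union of $\Gamma$-orbits. We obtain $f_1,\dots,f_N\in M$ such that
$$T:\ell^2(\Gamma)^N\to\mathcal H,\qquad (a_i)\mapsto\sum a_if_i,$$
is bounded and surjective.

The components of $T^*f$ are $\sum_\gamma\langle f,U_\gamma f_i\rangle U_\gamma$, so $T^*M\subset A^N$ by (2.2). Hence $T^*T$ is given by a matrix over $A$, and its nonzero spectrum is bounded away from $0$. Its support projection $p$, and its inverse square root $q$ on the support, are therefore matrices over $A$. The map $Tq$ is an isometric isomorphism $A^Np\to M$, with inverse $qT^*$.

The trace of $p$ is the $\Gamma$-dimension of $\mathcal H$. This is the integral of the trace of the kernel of $\Pi$ over a fundamental domain, which equals $r|t-1|(g-1)=|\deg V-\theta r|$. $\square$

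**Lemma 2.3.** *Let $w_0\in\mathbb D$ lie over $x\in C$. Then $\mathbb H^*(\mathcal O_x)$ is the free module $A$ in degree $0$, with $ZU_\gamma=\gamma(w_0)U_\gamma$.*

*Proof.* Choose a line bundle $V$ with $\deg V(-x)>\theta$. By Proposition 2.2, $\mathbb H^*(\mathcal O_x)$ is concentrated in degree $0$ and equals $\mathbb H^0(V)/\mathbb H^0(V(-x))$. Identify the fibre $V_{w_0}$ with $\mathbb C$. By Cauchy's estimates on discs of a fixed hyperbolic radius,
$$f\mapsto\sum_\gamma(U_\gamma^{-1}f)(w_0)\,U_\gamma$$
is an $A$-linear map $\mathbb H^0(V)\to A$ with kernel $\mathbb H^0(V(-x))$. It carries multiplication by $w$ to the stated operator.

It remains to find a preimage of $1$. Take a smooth section $f_0$ supported near $w_0$, holomorphic in a smaller neighbourhood, with $f_0(w_0)=1$. Solve $\bar\partial f_1=\bar\partial f_0$ with $f_1\in\mathcal S^0(V(-x))$. Then $f_0-f_1$ maps to $1$. $\square$

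**Proposition 2.4.** *For $F\in\mathcal C^\theta$ one has $\mathbb H^i(F)=0$ for $i\ne0$, and $\Phi(F):=\mathbb H^0(F)$ is a holomorphic bundle of rank $\deg F-\theta\operatorname{rk}F$. The functor $\Phi$ is exact.*

*Proof.* Every $F\in\mathcal C^\theta$ is an iterated extension of stable objects. So all the assertions, except the continuity of the action of $B$, follow from Proposition 2.2 and Lemma 2.3.

Let $Y$ be the Fréchet space of cocycles of degree $0$, and $Y'$ the space of cochains of degree $-1$. Choose an $A$-linear section $\Phi(F)\to Y$. The resulting map $\Phi(F)\oplus Y'\to Y$ is continuous and surjective, hence open. Therefore the projection $Y\to\Phi(F)$ is continuous. Since $B_l$ acts continuously on $Y$, it acts continuously on $\Phi(F)$. $\square$

Let $\mathcal V\subset\mathcal C^\theta$ be the subcategory of vector bundles in $\operatorname{Coh}_{>\theta}$.

**Lemma 2.5.** *Every $F\in\mathcal C^\theta$ fits into an exact sequence $0\to V_1\to V_0\to F\to0$ in $\mathcal C^\theta$ with $V_0,V_1\in\mathcal V$.*

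*Proof.* The object $F$ is the direct sum of a torsion sheaf $T$, an object of $\mathcal V$, and a shifted bundle $V[1]$.

Suppose $T$ is annihilated by an effective divisor $D$. Take a surjection $\Lambda^{\oplus N}\to T$, where $\Lambda$ is a line bundle with $\deg\Lambda(-D)>\theta$. Its kernel contains $\Lambda(-D)^{\oplus N}$ with finite colength, so it lies in $\mathcal V$.

For $V[1]$, choose an effective divisor $D$ with $V(D)\in\mathcal V$. There is an exact sequence $0\to V(D)\to V(D)/V\to V[1]\to0$ in $\mathcal C^\theta$. Now apply the previous case to $V(D)/V$. $\square$

## 3. The Koszul complex of a holomorphic bundle

### 3.1. Sobolev spaces

Let $E=A^Np$ be a holomorphic bundle. For $k\in\mathbb Z$ let $E_k$ be its completion in the norm $\|\cdot\|_k$. Then $E=\bigcap E_k$, the inclusions $E_{k+1}\subset E_k$ are compact, and $E_{-k}$ is dual to $E_k$. The operator $U_\gamma$ has norm at most $\langle\gamma\rangle^{|k|}$ on $E_k$.

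Call an operator *regular* if it is bounded on every $E_k$. Call it *smoothing* if it is bounded from $E_{-k}$ to $E_k$ for every $k$. The regular operators form a $*$-algebra, in which the smoothing operators form a $*$-ideal.

Let $\mathcal S(\mathbb D,E)$ be the Fréchet space of functions $\eta:\mathbb D\to E$ with $\int\|\eta\|_k^2\langle w\rangle^{2k}d\nu<\infty$ for all $k\geq 0$. For $w\in\mathbb D$ put
$$\varphi_w=(Z-w)(1-\bar wZ)^{-1},\qquad b_w=(1-|w|^2)(1-\bar wZ)^{-1}=1+\bar w\varphi_w .$$
We will use the elementary estimates
$$|z^n|_l\lesssim\log(n+2)^{-l}\quad (l\geq 0),\qquad c_{n,l}:=\int|w|^{2n}\langle w\rangle^l\,d^2w\lesssim\frac{\log(n+2)^l}{n+1}\quad(l\in\mathbb Z). \tag{3.1}$$

**Lemma 3.1.** *The operators $Z^n$ are equicontinuous on $E$. The map sending $e$ to the function $w\mapsto b_we$ is continuous from $E$ to $\mathcal S(\mathbb D,E)$.*

*Proof.* By (3.1) and the continuity of the action of $B$, for all $k$ and $l$ there is $k'$ such that $\|Z^ne\|_k\lesssim\log(n+2)^{-l}\|e\|_{k'}$. Expanding $(1-\bar wZ)^{-1}=\sum\bar w^nZ^n$ and using the orthogonality of the functions $\bar w^n$, we get
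$$\int\|b_we\|_k^2\langle w\rangle^l\,d\nu=\sum_nc_{n,l}\|Z^ne\|_k^2 .$$
By the two estimates, the right side is bounded by the square of a continuous seminorm of $e$. $\square$

**Lemma 3.2.** *The operators $Z$ and $(1-\bar wZ)^{-1}$ are regular. The operators $1-\varphi_w^*\varphi_w$ and $1-\varphi_w\varphi_w^*$ are smoothing. In particular, $Z-w$ is Fredholm on every $E_k$, and its kernel and index do not depend on $k$.*

*Proof.* Let $\epsilon_i$ be the standard basis of $A^N$. Let $Z_0$ be the holomorphic structure on $A^N$ given by $Z_0U_\gamma\epsilon_i=\gamma(0)U_\gamma\epsilon_i$. We claim that $Z\phi-\phi Z_0$ is smoothing for every $A$-linear map $\phi$ from $A^N$ to a holomorphic bundle.

Put $w_\gamma=\gamma^{-1}0$. Then
$$\gamma(z)-\gamma(0)=\zeta_\gamma\, z\,\frac{1-|w_\gamma|^2}{1-\bar w_\gamma z}\quad\text{with }|\zeta_\gamma|=1 .$$
So (1.1) gives
$$(Z\phi-\phi Z_0)U_\gamma\epsilon_i=\zeta_\gamma U_\gamma b_{w_\gamma}Z\phi(\epsilon_i).$$
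The function $(1-\bar wZ)^{-1}e$ is antiholomorphic in $w$. Applying the mean value inequality on disjoint hyperbolic discs about the points $w_\gamma$, and then Lemma 3.1, we obtain
$$\sum_\gamma\langle\gamma\rangle^{4k}\|b_{w_\gamma}e\|_k^2<\infty\qquad(e\in E,\ k\geq0).$$
Thus $Z\phi-\phi Z_0$ is Hilbert–Schmidt from the $(-k)$-th Sobolev space to the $k$-th one. This proves the claim.

Let $P$ be right multiplication by $p$. Apply the claim to $P:A^N\to A^N$ and to $P:A^N\to E$. We find that, modulo smoothing operators, $P$ commutes with $Z_0$ and $Z\equiv PZ_0P$. So $Z$ is regular. Since $1-|\gamma(0)|^2$ decays exponentially, $1-Z_0^*Z_0$ is smoothing. Hence so are $1-Z^*Z$ and $1-ZZ^*$.

The operator $P(1-\bar wZ_0)^{-1}P$ is an inverse of $1-\bar wZ$ modulo smoothing operators. So $1-\bar wZ$ has closed range on each $E_k$, and its kernel lies in $E$. It is bijective on the dense subspace $E$, hence bijective on $E_k$. Finally,
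$$1-\varphi_w\varphi_w^*=(1-|w|^2)(1-\bar wZ)^{-1}(1-ZZ^*)(1-wZ^*)^{-1},$$
and there is a similar formula for $1-\varphi_w^*\varphi_w$. $\square$

### 3.2. Reduction to finite rank

Let $\mathcal E^{-1}$ and $\mathcal E^0$ be two copies of the trivial Hilbert bundle $\mathbb D\times E_0$. Let $U_\gamma$ act by
$$(w,\xi)\mapsto(\gamma w,\ j_\gamma(w)\,U_\gamma\, j_\gamma(Z)\xi)\ \text{ on }\mathcal E^{-1},\qquad (w,\xi)\mapsto(\gamma w,\ U_\gamma\xi)\ \text{ on }\mathcal E^0 .$$
By (1.1) and (2.1) these are twisted bundles, and
$$\mathcal E=\big[\mathcal E^{-1}\xrightarrow{\ Z-w\ }\mathcal E^0\big]$$
is an equivariant complex. The metrics $\|(1-\bar wZ)\xi\|_0$ on $\mathcal E^{-1}$ and $\|\xi\|_0$ on $\mathcal E^0$ are invariant. Let $\mathcal N(E)$ and $\mathcal Q(E)$ be the kernel and cokernel of $Z-w$ on sheaves of holomorphic sections.

**Proposition 3.3.** *There are a complex $W=[W^{-1}\to W^0]$ of vector bundles on $C$ and an equivariant quasi-isomorphism $W\to\mathcal E$, which is holomorphic with values in every $E_k$. Denote its component of degree $0$ by $\lambda$. There are equivariant maps $G:\mathcal E^0\to\mathcal E^{-1}$ and $S:\mathcal E^0\to W^0$, smooth in the operator norm of every $E_k$, such that*
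$$(Z-w)G+\lambda S=1 .$$

*Proof.* Let $\Lambda$ be a line bundle of weight $-t$, where $t>2$. In its standard trivialization, $U_\gamma$ acts by a factor $\chi(\gamma,w)$ with
$$|\chi(\gamma,w)|=\Big(\frac{1-|\gamma w|^2}{1-|w|^2}\Big)^{t/2}.$$
For $w_0\in\mathbb D$ and $e\in E$ consider the Poincaré series
$$\sum_\gamma\chi(\gamma,w)\Big(\frac{1-|w_0|^2}{1-\bar w_0\,\gamma w}\Big)^tU_\gamma^{-1}e .$$
It converges locally uniformly in each $E_k$ and defines an equivariant holomorphic map $\Lambda\to\mathcal E^0$. At $w=w_0$ the term $\gamma=1$ equals $e$, and the general term has norm $\cosh(\operatorname{dist}(w_0,\gamma w_0)/2)^{-t}\|e\|_0$. Hence the value at $w_0$ tends to $e$ as $\deg\Lambda\to-\infty$.

The cokernel of $Z-w_0$ is finite-dimensional, so finitely many such maps span it. They then span the cokernels at nearby points. Since $C$ is compact, we obtain a bundle $W^0$ and a map $\lambda:W^0\to\mathcal E^0$ for which
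$$\mathcal E^{-1}\oplus W^0\to\mathcal E^0,\qquad(\xi,v)\mapsto(Z-w)\xi-\lambda v,$$
is surjective on every fibre. This is a holomorphic family of surjective Fredholm operators, so it has local holomorphic right inverses. Its kernel $W^{-1}$ is a twisted bundle of finite rank. The two projections of $W^{-1}$ give the complex $W$ and the quasi-isomorphism.

If $(\xi,v)\in W^{-1}_w$ and $\tilde\xi=(1-\bar wZ)\xi$, then
$$\tilde\xi=\varphi_w^*\lambda v+(1-\varphi_w^*\varphi_w)\tilde\xi .$$
So $W^{-1}\to\mathcal E^{-1}$ is continuous, and hence holomorphic, with values in every $E_k$.

The operator $D_w=\varphi_w\varphi_w^*+\lambda_w\lambda_w^*$ is invertible on $E_0$ and differs from $1$ by a smoothing operator. It is therefore invertible on every $E_k$. We put
$$G_w=(1-\bar wZ)^{-1}\varphi_w^*D_w^{-1},\qquad S_w=\lambda_w^*D_w^{-1}.$$
These maps are equivariant, because they form the right inverse of $(Z-w,\lambda)$ determined by the invariant metrics. $\square$

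In particular, $\mathcal N(E)$ and $\mathcal Q(E)$ are coherent sheaves on $C$. Put
$$[E]=[W]=[\mathcal Q(E)]-[\mathcal N(E)]\in K_0(C).$$
A short exact sequence of holomorphic bundles splits over $A$, so it gives a short exact sequence of the complexes $\mathcal E$. By the snake lemma, the class $[E]$ is additive.

Let $q:\mathcal Q(E)\to V$ be a morphism to a vector bundle. It gives a holomorphic bundle map $\mathcal E^0\to V$, which is bounded because $C$ is compact. Since $b_w-1$ is divisible by $Z-w$, we have $q_w(e)=q_w(b_we)$. By Lemma 3.1 we obtain a continuous map
$$\rho_q:E\to\mathbb H^0(V),\qquad\rho_q(e)(w)=q_w(e). \tag{3.2}$$
It commutes with $A$ and $Z$.

**Proposition 3.4.** *The complex $W$ belongs to $\mathcal C^\theta$.*

*Proof.* If $\mathcal Q(E)\notin\operatorname{Coh}_{>\theta}$, there is a surjection $q$ from $\mathcal Q(E)$ onto a stable bundle $V$ of weight at most $1$. Then $\rho_q\ne0$, contrary to Proposition 2.2(i).

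The sheaf $\mathcal N(E)\subset W^{-1}$ is locally free. If it is not in $\operatorname{Coh}_{<\theta}$, it contains a stable bundle $V$ of weight $t\ge1$. In the standard trivialization of $V$, the inclusion is given by nonzero holomorphic functions $\xi_1,\dots,\xi_r:\mathbb D\to E_0$ with $Z\xi_a(w)=w\xi_a(w)$.

On such eigenvectors the action on $\mathcal E^{-1}$ is $j_\gamma(w)^2U_\gamma$. Put $\xi'_a=(1-|w|^2)^{1-t/2}\xi_a$. Equivariance then says that the tuple $(\xi_a'(\gamma w))_a$ is obtained from $(U_\gamma\xi'_a(w))_a$ by a unitary $r\times r$ matrix. Hence, for $e\in E$ and a relatively compact fundamental domain $\mathfrak F$,
$$\sum_a\int_{\mathbb D}|\langle\xi_a'(w),e\rangle|^2d\nu=\sum_a\int_{\mathfrak F}\sum_\gamma|\langle U_\gamma\xi'_a(w),e\rangle|^2d\nu .$$
The right side is finite by (2.2). So the holomorphic functions $\langle\xi_a,e\rangle$ belong to $\mathcal H_{2-t}=0$. Since $E$ is dense in $E_0$, all $\xi_a$ vanish, a contradiction. $\square$

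### 3.3. Full faithfulness

**Lemma 3.5.** *For $V\in\mathcal V$ one has $\mathcal N(\Phi V)=0$, and evaluation of sections induces an isomorphism $\mathcal Q(\Phi V)\simeq V$. For every $F\in\mathcal C^\theta$ one has $[\Phi F]=[F]$.*

*Proof.* Let $E=\Phi(V)$. By Section 2.2, the inclusion of $E$ into the space of holomorphic $L^2$ sections extends to a bounded map on $E_0$. So evaluation is an equivariant holomorphic map $\mathcal E^0\to V$. We must check that the complex
$$0\to E_0\xrightarrow{Z-w}E_0\to V_w\to0$$
is exact for every $w$.

For stable $V$ the space $E_0$ is a Bergman space. In this case exactness says that an element vanishing at $w$ is divisible by $z-w$. The general case follows by filtering $V$ with stable quotients. The last assertion follows from Lemma 2.5 and additivity. $\square$

**Proposition 3.6.** *The functor $\Phi$ is fully faithful.*

*Proof.* Let $V,V'\in\mathcal V$. A morphism $T:\Phi V\to\Phi V'$ induces a morphism $f:V\to V'$ of the sheaves $\mathcal Q$, and $(Te)(w)=f(e(w))$. Thus $T=\Phi(f)$. The morphism $f$ is unique because evaluation is surjective. So $\Phi$ is fully faithful on $\mathcal V$. In particular, it is injective on $\operatorname{Ext}^1(V,V')$.

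Next, let $0\to\Phi V'\to E\to\Phi V\to0$ be an extension in $\operatorname{Hol}(C_\theta)$. By Lemma 3.5 and the snake lemma, $V''=\mathcal Q(E)$ is an extension of $V$ by $V'$. The map (3.2) for $q=\mathrm{id}$ is a morphism $E\to\Phi V''$ that induces the identity on $\Phi V'$ and on $\Phi V$. It is therefore an isomorphism of extensions. So $\Phi$ is bijective on $\operatorname{Ext}^1(V,V')$.

Now let $F\in\mathcal C^\theta$, with a resolution as in Lemma 2.5. Compare the exact sequence
$$\operatorname{Hom}(V,V_1)\to\operatorname{Hom}(V,V_0)\to\operatorname{Hom}(V,F)\to\operatorname{Ext}^1(V,V_1)\to\operatorname{Ext}^1(V,V_0)$$
with its counterpart in $\operatorname{Hol}(C_\theta)$. By the five lemma, $\Phi$ is bijective on $\operatorname{Hom}(V,F)$ for all $V\in\mathcal V$. Finally, resolve an arbitrary first argument by Lemma 2.5 and use the left exactness of $\operatorname{Hom}$. $\square$

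## 4. Reconstruction

### 4.1. A Cauchy formula

We keep the notation of Section 3.2.

**Lemma 4.1.** *The integral $\eta\mapsto\int b_w\eta(w)\,d\nu$ extends from compactly supported functions to a continuous map $\mathcal S(\mathbb D,E)\to E$.*

*Proof.* For compactly supported $\eta$ the integral equals $\sum_nZ^n\eta_n$, where
$$\eta_n=\int\bar w^n\,\frac{\eta(w)}{1-|w|^2}\,d^2w .$$
The functions $w^n\langle w\rangle^{-2}$ are orthogonal in $L^2(\langle w\rangle^2d^2w)$, with squared norms $c_{n,-2}$. Bessel's inequality gives
$$\sum_n\frac{\|\eta_n\|_k^2}{c_{n,-2}}\le\int\|\eta\|_k^2\langle w\rangle^2d\nu .$$
By (3.1) the series $\sum c_{n,-2}$ converges. So, by the Cauchy–Schwarz inequality, $\sum\|\eta_n\|_k$ is bounded by a continuous seminorm of $\eta$. It remains to use the equicontinuity of the operators $Z^n$. $\square$

**Proposition 4.2.** *There is a surjective morphism of holomorphic bundles $\Phi(W)\to E$.*

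*Proof.* We first extend the Dolbeault complex to $\mathcal E$. Let $\mathcal S(\mathcal E^0)=\mathcal S(\mathbb D,E)$. Let $\mathcal S(\mathcal E^{-1})$ consist of the sections $\xi$ with $(1-\bar wZ)\xi\in\mathcal S(\mathbb D,E)$. Define $\mathcal S^0$ and $\mathcal S^1$ as in Section 2.2.

In these normalizations $\Gamma$ acts on values by $U_\gamma$ times a scalar of modulus one. So an equivariant bundle map that is locally bounded on every $E_k$ has norm $O(\langle w\rangle^{2k})$ on $E_k$. It therefore acts continuously on these spaces. This applies to $Z-w$, to the map $W\to\mathcal E$, and to $G$, $S$, $\bar\partial G$ and $\bar\partial S$. In particular, $\varphi_w$ and $b_w=1+\bar w\varphi_w$ act continuously on $\mathcal S(\mathbb D,E)$.

A cochain of degree $0$ in the total complex $\mathcal S^\bullet(\mathcal E)$ is a pair $c=(\alpha,\beta)$ with $\alpha\in\mathcal S^0(\mathcal E^0)$ and $\beta\,d\bar w\in\mathcal S^1(\mathcal E^{-1})$. It is a cocycle if $\partial_{\bar w}\alpha=(Z-w)\beta$. The coboundary of $\xi\in\mathcal S^0(\mathcal E^{-1})$ is $((Z-w)\xi,\partial_{\bar w}\xi)$.

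Put $\tilde\beta=(1-|w|^2)(1-\bar wZ)\beta\in\mathcal S(\mathbb D,E)$, and define
$$\iota(c)=\int b_w^2(\alpha+\tilde\beta)\,d\nu=\int\big[(1-\bar wZ)^{-2}\alpha+b_w\beta\big]\,d^2w . \tag{4.1}$$
By Lemma 4.1 this is a continuous map from cochains to $E$.

*Step 1: $\iota$ vanishes on coboundaries.* We have
$$\partial_{\bar w}b_w=(Z-w)(1-\bar wZ)^{-2}. \tag{4.2}$$
So for the coboundary of $\xi$ the second integrand in (4.1) is $\partial_{\bar w}(b_w\xi)$. Its integral is zero when $\xi$ has compact support, and such $\xi$ are dense.

*Step 2: on cocycles, $\iota$ is equivariant and carries multiplication by $w$ to $Z$.* Let $c=(\alpha,\beta)$ be a cocycle. Then $(Z-w)c$ is the coboundary of $\alpha$, regarded as a section of $\mathcal E^{-1}$. Let $h$ be a polynomial in $Z$ whose coefficients are bounded holomorphic functions of $w$. Then $hc$ is again a cocycle, so
$$\iota\big((Z-w)hc\big)=0. \tag{4.3}$$
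Taking $h=1$ gives $\iota(wc)=\iota(Zc)=Z\iota(c)$.

Fix $\gamma\in\Gamma$ and put $J=j_\gamma(Z)/j_\gamma(w)$. By (2.1), $b_{\gamma w}U_\gamma=U_\gamma Jb_w$. Also by (2.1), the functions $\alpha$ and $\tilde\beta$ attached to $U_\gamma c$ take the values $U_\gamma\alpha(w)$ and $U_\gamma\tilde\beta(w)$ at $\gamma w$. Changing variables in (4.1), we get
$$\iota(U_\gamma c)=U_\gamma\,\iota(J^2c).$$
Now $J^2-1=(Z-w)h$, with $h=(J+1)\,j_\gamma'/j_\gamma(w)$. Hence (4.3) gives $\iota(U_\gamma c)=U_\gamma\iota(c)$.

*Step 3: $\iota$ is surjective on cocycles.* For $e\in E$ put
$$c_e=\big(b_we,\ (1-\bar wZ)^{-2}e\big).$$
Here $\alpha=\tilde\beta=b_we$, and $(1-|w|^2)\partial_{\bar w}\alpha=\varphi_wb_we$. So $c_e$ is a cochain by Lemma 3.1, and it is a cocycle by (4.2). When we integrate over discs centred at $0$, only the constant term in the expansion of $(1-\bar wZ)^{-3}$ contributes. Therefore
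$$\iota(c_e)=2\int(1-|w|^2)(1-\bar wZ)^{-3}e\,d^2w=2\int(1-|w|^2)\,d^2w\cdot e=e .$$

*Step 4: every cocycle is cohomologous to one coming from $W$.* Subtract the coboundary of $G\alpha$ from $(\alpha,\beta)$. The result is $(\lambda S\alpha,\beta')$, where $\beta'=\beta-\partial_{\bar w}(G\alpha)$. The cocycle condition gives
$$(Z-w)\beta'=\lambda\,\partial_{\bar w}(S\alpha).$$
So $(\beta',\partial_{\bar w}(S\alpha))\,d\bar w$ lies in $\mathcal S^1(W^{-1})$. Together with $S\alpha\in\mathcal S^0(W^0)$, it forms a cocycle of $\mathcal S^\bullet(W)$ whose image is $(\lambda S\alpha,\beta')$.

Now compose $\iota$ with $\mathcal S^\bullet(W)\to\mathcal S^\bullet(\mathcal E)$. On cocycles of degree $0$ this composition is continuous and commutes with every $U_\gamma$, so it is $A$-linear. By Steps 1 and 2 it descends to an $A$-linear map $\Phi(W)\to E$ commuting with $Z$. By Steps 3 and 4 this map is surjective. $\square$

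### 4.2. Proof of Theorem 1.1

In view of Propositions 2.4 and 3.6, it remains to prove essential surjectivity and the formula for the degree.

Let $E$ be a holomorphic bundle, and let $E'$ be the kernel of the surjection $\Phi(W)\to E$ of Proposition 4.2. The surjection splits over $A$, so $E'$ is a holomorphic bundle. By additivity and Lemma 3.5,
$$[E']=[\Phi W]-[E]=[W]-[W]=0 .$$
Let $W'$ be the complex attached to $E'$ by Proposition 3.3. It lies in $\mathcal C^\theta$ by Proposition 3.4, and its class is zero. The function $\deg-\theta\operatorname{rk}$ is strictly positive on nonzero objects of $\mathcal C^\theta$, so $W'\simeq0$. Proposition 4.2, applied to $E'$, now gives $E'=0$. Thus $E\simeq\Phi(W)$.

Finally, if $E=\Phi(F)$, then the index of $Z$ is $\operatorname{rk}W^{-1}-\operatorname{rk}W^0=-\operatorname{rk}\,[E]=-\operatorname{rk}F$. $\square$

*Proof of Corollary 1.2.* The first assertion holds because every object of $\mathcal C^\theta$ is an iterated extension of stable ones. For irrational $\theta$ the category $\mathcal C^\theta$ is abelian. Since $\Phi$ is exact as a functor to $A$-modules, it takes kernels and cokernels to those of the underlying modules.

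Every coherent sheaf on $C$ is a quotient of an object of $\operatorname{Coh}_{<\theta}$. So the torsion pair $(\operatorname{Coh}_{>\theta},\operatorname{Coh}_{<\theta})$ is cotilting, and $D^b(\mathcal C^\theta)\simeq D^b(C)$ by [HRS, Chapter I]. $\square$

*Proof of Corollary 1.3.* If $C\simeq C'$ and $\theta'-\theta\in\mathbb Z$, tensor with a line bundle of degree $\theta'-\theta$ and apply Theorem 1.1.

Conversely, an equivalence extends to an equivalence $D^b(C)\to D^b(C')$ carrying $\mathcal C^\theta$ to $\mathcal C^{\theta'}$. By the theorem of Bondal and Orlov [BO], it is the composition of an isomorphism of curves, tensoring with a line bundle of some degree $n$, and a shift. The shift is trivial, because both hearts contain the skyscrapers. Since there are stable bundles of every rational slope, $\theta'=\theta+n$. $\square$

### 4.3. Metrics of constant curvature

*Proof of Theorem 1.4.* On $\mathcal H_t$ the operator $M_z$ is the weighted shift with weights $\sqrt{(n+1)/(n+t)}$, $n\geq0$. A direct computation shows that it satisfies (1.2) with $\kappa=1/(t-1)$. Its adjoint then satisfies (1.2) with $\kappa=-1/(t-1)$.

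By Proposition 2.2, a polystable bundle of weight $t\ne1$, shifted if $t<1$, therefore gives a metric of constant curvature $1/(t-1)$. By Lemma 2.3, a sum of skyscrapers gives a normal contraction $Z$, so that $\kappa=0$. In all cases $\kappa=-(g-1)\deg E/\operatorname{rk}E$.

Conversely, suppose that $E$ has constant curvature $\kappa$. Since $\|Z\|\le1$ and $Z^n\to0$ pointwise on $E$, we have $Z^n\to0$ strongly on $E_0$. So $Z$ has no unitary direct summand.

The positive operators $X=1-Z^*Z$ and $Y=1-ZZ^*$ are compact by Lemma 3.2, and (1.2) reads $Y-X=\kappa XY$. Taking adjoints, we see that they commute and have the same kernel. Since $ZX=YZ$, this kernel reduces $Z$, and $Z$ is unitary on it. Hence the kernel is zero.

If $\kappa=0$, then $Z$ is normal. It is diagonal, with eigenvalues of finite multiplicity that form a discrete subset of $\mathbb D$. So $\mathcal N(E)=0$, and $\mathcal Q(E)$ is a direct sum of skyscrapers $\mathcal O_x$.

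If $\kappa>0$, we argue as in [KL]. For $y\ge1$ let $N_y$ be the eigenspace of $Y$ with eigenvalue $1/y$. These spaces span $E_0$, and $X$ acts on $N_y$ by $1/(y+\kappa)$. The relation $ZX=YZ$ gives $ZN_y\subset N_{y+\kappa}$ and $Z^*N_y\subset N_{y-\kappa}$. Moreover, $Z^*$ is injective on $N_y$ unless $y=1$. So $N_y\ne0$ only when $y=1+n\kappa$ with $n\in\mathbb Z_{\geq 0}$.

Put $t=1+1/\kappa$. The map $Z:N_{1+n\kappa}\to N_{1+(n+1)\kappa}$ is $\sqrt{(n+1)/(n+t)}$ times a unitary. Thus $Z$ is unitarily equivalent to $M_z$ on $\mathcal H_t\otimes\mathbb C^r$, where $r=\dim N_1$. Therefore $\mathcal N(E)=0$. The sheaf $\mathcal Q(E)$ is the trivial bundle, and its invariant quotient metric is proportional to $(1-|w|^2)^t|v|^2$. So it is polystable.

If $\kappa<0$, the same argument identifies $Z^*$ with $M_z$ on $\mathcal H_t\otimes\mathbb C^r$, where $t=1-1/\kappa$. Then $\mathcal Q(E)=0$. The reproducing kernels at the points $\bar w$ trivialize $\mathcal N(E)$ holomorphically. In this trivialization the invariant metric is proportional to $(1-|w|^2)^{2-t}|v|^2$. So $\mathcal N(E)$ is polystable.

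In each case $E\simeq\Phi(W)$, where $W$ is a direct sum of stable objects of the same slope.

For uniqueness, let $T$ be a holomorphic isomorphism between two bundles of constant curvature. They have the same $\kappa$. We claim that $T^*$ is also holomorphic. For $\kappa=0$ this is the Fuglede–Putnam theorem.

For $\kappa\ne0$, the map induced by $T$ on $\mathcal Q$ or $\mathcal N$ is given, in the trivializations above, by a holomorphic matrix function $\tau$. The subharmonic function $\operatorname{tr}\tau^*\tau$ is $\Gamma$-invariant, hence constant, and so $\tau$ is constant. Thus $T=1\otimes\tau$, which proves the claim. It follows that $T(T^*T)^{-1/2}$ is an isometric holomorphic isomorphism. $\square$

*Proof of Corollary 1.5.* By [CHMM], the group $K_0(C_r^*(\Gamma,\sigma))$ is $\mathbb Z^2$, and the trace maps it onto $\mathbb Z+\theta\mathbb Z$. For irrational $\theta$ the trace is therefore injective on it. The algebra $C_r^*(\Gamma,\sigma)$ has stable rank one [R], so its projective modules satisfy cancellation.

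By stability under functional calculus, two finitely generated projective $A$-modules of the same rank are thus isomorphic. By polar decomposition they are isometrically isomorphic. So the underlying module of $\Phi(F)$ is isomorphic to $E$ exactly when $(\operatorname{rk}F,\deg F)=(r,d)$. The corollary now follows from Theorems 1.1 and 1.4. $\square$
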